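\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Families of relations among MZV's]{A classification of families of relations\\ among multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Keyprop}[thm]{Key Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PT}{\widetilde{\mathcal{P}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\begin{abstract}
Many linear relations among multiple zeta values come in families: an arbitrary word is modified at a bounded number of places, and the results are summed over all choices of the places. We determine all such families for real multiple zeta values, without any transcendence hypothesis. They are generated by integral operators whose kernels are two-variable polylogarithms satisfying one boundary condition. We deduce that every family follows from the associator relation together with the values in bounded weight, and we list the families of order one.
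\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Relations among multiple zeta values have mostly been compared one family at a time. Tanaka and Wakabayashi \cite{TW} reduced the cyclic sum formula (CSF) to the linear part of Kawashima's relation \cite{K}. They were motivated by the question of how such families are related to the double shuffle and associator relations, and they observed that CSF resembles the derivation relation of \cite{IKZ}. It is now known that the associator relation gives all motivic relations, by Brown's theorem \cite{B2} and the proof of the Deligne--Drinfeld conjecture \cite{O,W}. Whether the real numbers satisfy further relations is a problem of transcendence. In this paper we classify, unconditionally, all families of real relations of a shape that includes the derivation, double shuffle and linear Kawashima relations.

For $k_1\ge2$ and $k_2,\dots,k_n\ge1$, the multiple zeta value (MZV) is
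$$\zeta(k_1,\dots,k_n)=\sum_{m_1>\dots>m_n>0}m_1^{-k_1}\cdots m_n^{-k_n}.$$
Allowing equalities among the $m_i$ gives the multiple zeta-star value (MZSV). We use Hoffman's notation \cite{H}, but with real coefficients. Put $\h=\R\langle x,y\rangle$, $z=x+y$ and $z_k=x^{k-1}y$. Let $Z\colon x\h y\to\R$ be the linear map with $Z(z_{k_1}\cdots z_{k_n})=\zeta(k_1,\dots,k_n)$.

We call a linear map $T\colon\h\to\h$ a \emph{differential operator} if
\begin{equation}\label{eq:T}
T(v)=l\,\theta(v)\,r ,
\end{equation}
where $l$ is a row and $r$ is a column with entries in $\h$, and $\theta\colon\h\to M_d(\h)$ is an algebra homomorphism such that $\theta(v)$ is upper triangular with all diagonal entries equal to $v$. Equivalently, $T$ is a finite sum of maps which act on words by
$$e_1\cdots e_n\longmapsto\sum_{i_1<\dots<i_k}p\cdot e_1\cdots\theta_1(e_{i_1})\cdots\theta_k(e_{i_k})\cdots e_n\cdot q ,$$
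with fixed $k\ge0$ and $p,q,\theta_j(x),\theta_j(y)\in\h$. Sums and composites of differential operators are differential operators. A \emph{family of relations} is a differential operator $T$ such that
$$Z(x\,T(v)\,y)=0\qquad\text{for all }v\in\h .$$
The families form a right ideal under composition.

The derivation relation is a family for each $\partial_n$. Shuffle or harmonic multiplication by a fixed word changes the other factor at a bounded number of places. Hence the two product formulas, the double shuffle relation and the linear part of Kawashima's relation are families once one factor is fixed. CSF, which is the following theorem, will appear as the initial member of a family.

\begin{thm}[Hoffman--Ohno \cite{HO}]\label{thm:HO}
For a word $c=e_1\cdots e_n$ put
$$a_c=\sum_{e_j=y}e_{j+1}\cdots e_ne_1\cdots e_{j-1},\qquad b_c=\sum_{e_j=x}e_{j+1}\cdots e_ne_1\cdots e_{j-1}.$$
If $c$ contains both letters, then $Z(xa_cy)=Z(xb_cy)$.
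\end{thm}

Theorem \ref{thm:main} describes all families. Theorem \ref{thm:ass} shows that each of them holds for every associator which agrees with the Knizhnik--Zamolodchikov associator in bounded degree. Theorem \ref{thm:one} lists the families built from a single derivation. We do not prove that Kawashima's relation or the double shuffle relation gives all motivic relations; these conjectures remain open.

Polylogarithms on $\mathcal{M}_{0,5}$ were used to \emph{produce} relations by Brown \cite{B1}, Furusho \cite{F} and Hirose--Sato \cite{HS}, and the easy half of Theorem \ref{thm:main} is of that kind. The new point is the converse. The closest earlier converse that we know is due to Hirose--Murahara--Onozuka \cite{HMO}, who characterized the linear part of Kawashima's relation as the space of relations among certain families of MZV's.

\section{Main results}\label{sec2}
We first introduce the kernels. Let $\TT=t\R[[t]]$, and write $f=\sum_n f[n]t^n$. The algebra $\h$ acts on $\TT$ by
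$$(xf)(t)=\int_0^tf(s)\frac{ds}{s},\qquad (yf)(t)=\int_0^tf(s)\frac{ds}{1-s}.$$
With $\beta=-\log(1-t)$ we have $v\beta=\Li_{vy}(t)$, and $v\mapsto v\beta$ is injective. Let $\LL$ be the space of functions on $(0,1)$ spanned by the $\Li_w(t)\log^jt$ with $w\in\R+\h y$, filtered by weight.

On the region $0<s<t<1$, put $\PT_{-1}=0$, and let $\PT_k$ be the space of real functions $F(t,s)$ with
$$dF=D_tF\,\frac{dt}{t}+D_sF\,\frac{ds}{s}+D_{1-t}F\,\frac{dt}{1-t}+D_{1-s}F\,\frac{ds}{1-s}+D_{t-s}F\,\frac{dt-ds}{t-s}$$
for some functions $D_\bullet F\in\PT_{k-1}$. The union $\PT$ is the algebra of polylogarithms on $\mathcal{M}_{0,5}$. We use the following standard facts, for which see \cite{B1}.
\begin{itemize}
\item[(P1)] Elements of $\PT$ which are linearly independent over $\R$ are so over $\R(t,s)$. In particular the $D_\bullet F$ are unique.
\item[(P2)] Put $u=s/t$. A basis of $\PT$ adapted to the weight is formed by the products $g(u)\int_0^t\eta_1\cdots\eta_j$. Here $g$ runs over such a basis of $\LL$, each $\eta_i$ is one of $dt/t$, $dt/(1-t)$, $u\,dt/(1-ut)$, and the regularized iterated integral is taken with $u$ fixed.
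\item[(P3)] Let $F\in\PT_k$. Then $F/t$ and $F/(1-t)$ have primitives with respect to $t$ in $\PT_{k+1}$, and likewise for $s$. We have
$$|F|\le C(1+|\log s|+|\log(1-t)|+|\log(t-s)|)^k.$$
If $F$ has a finite limit along one of the sides $s=0$, $t=1$, $t=s$, then the limit is an element of $\LL$ of weight at most $k$.
\end{itemize}

Let $\PP$ consist of those $F\in\PT$ for which $F(t,tu)$ is a power series $\sum_{j\ge0}F_{(j)}(u)t^j$ in $t$, and put $\PP_k=\PP\cap\PT_k$. The space $\PP$ is spanned by the products in (P2) with $j=0$ or with innermost form different from $dt/t$, and $\PT=\PP[\log t]$. Comparing powers of $\log t$ and using (P1), we see that the $D_\bullet$ preserve $\PP$. Each $F_{(j)}$ is a polynomial in $u$ of degree at most $j$ with coefficients in $\LL$. It is bounded by $C(1+|\log u|+|\log(1-u)|)^k$ uniformly in $j$.

We identify $F\in\PP$ with the operator
\begin{equation}\label{eq:op}
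(Ff)(t)=\int_0^tF(t,s)f'(s)\,ds
\end{equation}
on $\TT$. Its matrix in the basis $t^m$ is lower triangular:
\begin{equation}\label{eq:mat}
F[n,m]=m\int_0^1F_{(n-m)}(u)\,u^{m-1}du\qquad(n\ge m).
\end{equation}
An integrable function whose high moments vanish is zero, so $F$ is determined by its restriction to $t^{n_0}\R[[t]]$ for any $n_0$. The kernel $1$ is the identity. \emph{Products of elements of $\PP$ and $\h$ will mean composition of operators.} By Fubini's theorem,
\begin{equation}\label{eq:prod}
(xF)(t,s)=\int_s^tF(t',s)\frac{dt'}{t'},\qquad (Fx)(t,s)=\int_s^tF(t,s')\frac{ds'}{s'},
\end{equation}
and similarly for $y$ with $dt'/(1-t')$ and $ds'/(1-s')$. By (P3), these operations map $\PP_k$ to $\PP_{k+1}$. Thus $\PP$ is an $\h$-bimodule which contains $\h$.

The series $F\beta=(Fy)(t,0)$ lies in $\LL\cap\TT=\h\beta$. Applying this to $Fv$, we may define $\Omega_F\colon\h\to\h$ by
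$$F(v\beta)=\Omega_F(v)\beta .$$
Finally, put
$$\NN=\Bigl\{F\in\PP\Bigm|\int_s^1F(t,s)\frac{dt}{t}=0\text{ for all }0<s<1\Bigr\}.$$

\begin{thm}\label{thm:main}
A differential operator $T$ is a family of relations if and only if
$$T=\sum_{i}\Omega_{F_i}\circ T_i$$
for finitely many $F_i\in\NN$ and differential operators $T_i$.
\end{thm}

By an associator we mean a group-like series $\Phi\in\R\langle\langle X,Y\rangle\rangle$ without linear terms which satisfies $\Phi(X,Y)\Phi(Y,X)=1$ and Drinfeld's pentagon equation \cite{D}
\begin{multline}\label{eq:pent}
\Phi(t_{12},t_{23}+t_{24})\Phi(t_{13}+t_{23},t_{34})\\
=\Phi(t_{23},t_{34})\Phi(t_{12}+t_{13},t_{24}+t_{34})\Phi(t_{12},t_{23}).
\end{multline}
Write $\Phi(x,-y)=\sum_wZ_\Phi(w)w$. For the Knizhnik--Zamolodchikov associator $\Phi_{\mathrm{KZ}}$, the map $Z_\Phi$ extends $Z$.

\begin{thm}\label{thm:ass}
For every family of relations $T$ there is an integer $N$ with the following property. If an associator $\Phi$ agrees with $\Phi_{\mathrm{KZ}}$ in degrees at most $N$, then $Z_\Phi(xT(v)y)=0$ for all $v\in\h$.
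\end{thm}

The condition in low degrees cannot be removed without proving that every real relation is an associator relation. Indeed, shuffle multiplication by any element of $\ker Z$ is a family.

We begin with the bimodule structure of $\PP$. By \eqref{eq:prod} and (P1), we have for $F,G\in\PP$
\begin{equation}\label{eq:strip}
\begin{aligned}
D_t(xF+yG)&=F,& D_{1-t}(xF+yG)&=G,& D_{t-s}(xF+yG)&=0,\\
D_s(Fx+Gy)&=-F,& D_{1-s}(Fx+Gy)&=-G,& D_{t-s}(Fx+Gy)&=0.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:comm}
Put $D_0=D_t+D_s+D_{t-s}$ and $D_1=D_{1-t}+D_{1-s}-D_{t-s}$. For $F\in\PP$,
\begin{align*}
[F,x]&=x(D_0F)x+y(D_{1-t}F)x+x(D_{1-s}F)y,\\
[F,y]&=y(D_1F)y+x(D_tF)y+y(D_sF)x .
\end{align*}
\end{lem}
\begin{proof}
Let $V=t\partial_t+s\partial_s$. We have
$$VF=D_0F+\frac{t}{1-t}D_{1-t}F+\frac{s}{1-s}D_{1-s}F .$$
The flow of $V$ preserves the diagonal and the form $dt/t$, so $V$ passes under the integral defining $xF$. Hence
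$$V(xF)=xD_0F+yD_{1-t}F+\frac{s}{1-s}\,xD_{1-s}F .$$
Since $-s\partial_s(Fx)=F=t\partial_t(xF)$, we have $-s\partial_s(Fx-xF)=V(xF)$. Integrating from the diagonal, where $Fx$ and $xF$ vanish, gives the first formula. The second follows in the same way from $V'=(1-t)\partial_t+(1-s)\partial_s$, for which
$V'F=D_1F+\frac{1-t}{t}D_tF+\frac{1-s}{s}D_sF$.
\end{proof}

\begin{lem}\label{lem:free}
\begin{itemize}
\item[(i)] There are elements $B_1=1,B_2,\dots$, listed by nondecreasing weight, which form a basis of $\PP$ both as a left and as a right $\h$-module. Each $\QQ_j=\sum_{i\le j}\h B_i$ is a sub-bimodule, and $[B_j,\h]\subset\QQ_{j-1}$. The $B_j$ of weight at most $k$ form a basis of $\h\PP_k=\PP_k\h$.
\item[(ii)] Let $F\in\PP$ and let $w$ be a word. If $Fyw\in x\PP$ then $F\in x\PP$. If $wyF\in\PP x$ then $F\in\PP x$.
\item[(iii)] Every $\Omega_F$ is a differential operator.
\end{itemize}
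\end{lem}
\begin{proof}
(i) For each $k$, lift a basis of $\PP_k/(\PP_{k-1}+x\PP_{k-1}+y\PP_{k-1})$. By \eqref{eq:strip}, the map $(F,G)\mapsto xF+yG$ is injective on the associated graded space of $\PP$. Hence these lifts form a left basis, and those of weight at most $k$ span $\h\PP_k$. If $B_j$ has weight $k$, then $[B_j,\h]\subset\h\PP_{k-1}\h$ by Lemma \ref{lem:comm}. The remaining assertions follow by induction on $k$.

(ii) Modulo $x\PP$ we may write $F=\sum_{i\le j}p_iB_i$ with $p_i\in\R+y\h$. If $p_j\ne0$, then the coefficient of $B_j$ in $Fyw$ is $p_jyw$, which is not in $x\h$. This proves the first assertion. The second is its mirror image.

(iii) By (i), $B_jv=\sum_{i\le j}\theta_{ji}(v)B_i$, where $\theta$ is a triangular homomorphism with $\theta_{jj}(v)=v$. Write $F=\sum l_jB_j$ and $B_i\beta=r_i\beta$. Then $\Omega_F(v)=\sum l_j\theta_{ji}(v)r_i$.
\end{proof}

Let $\ell^2\subset\TT$ be the space of series with square-summable coefficients. It contains $\beta$. The operators $x$ and $y$ are bounded on it, the latter by Hardy's inequality. The functional $\alpha(f)=\sum_nf[n]/n=\lim_{t\to1}(xf)(t)$ is continuous on $\ell^2$, and $Z(xvy)=\alpha(v\beta)$.

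\begin{lem}\label{lem:lim}
For $F\in\PP$ and $f\in\ell^2$,
$$\lim_{t\to1}(xFf)(t)=\sum_{m\ge1}\eta_F(m)f[m],\qquad \eta_F(m)=m\int_0^1(xF)(1,s)\,s^{m-1}ds .$$
\end{lem}
\begin{proof}
By (P3) we have, uniformly in $t$,
\begin{equation}\label{eq:est}
|(xF)(t,s)|\le C(1-s)(1+|\log s|+|\log(1-s)|)^{k+1}.
\end{equation}
By Cauchy--Schwarz, $\sum_m m|f[m]|s^{m-1}=O((1-s)^{-3/2})$. Now apply dominated convergence in \eqref{eq:op}.
\end{proof}

Since $\eta_F=0$ for $F\in\NN$, Lemmas \ref{lem:free}(iii) and \ref{lem:lim} prove the ``if'' part of Theorem \ref{thm:main}. For the converse we must recognize elements of $\PP$ among arbitrary matrices.

\begin{Keyprop}\label{key}
Let $K=(K[n,m])_{n\ge m\ge n_0}$ be any real lower triangular matrix, acting on $t^{n_0}\R[[t]]$. If $[K,x]$ and $[K,y]$ are restrictions of elements of $\PP$, then so is $K$.
\end{Keyprop}
\begin{proof}
We identify elements of $\PP$ with their restrictions.

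\emph{The off-diagonal part.} Put $E=[K,x]$, so that $E[n,m]=K[n,m](n-m)/nm$. The diagonal of $E$ is zero, so $E_{(0)}=0$. By (P2), the function $E'$ with $E'(t,tu)=\int_0^tE(t',t'u)\,dt'/t'$ lies in $\PP$. It has $E'_{(j)}=E_{(j)}/j$ for $j\ge1$. By \eqref{eq:mat}, $xKx-E'$ is the diagonal matrix with entries $\kappa(m)/m^2$, where $\kappa(m)=K[m,m]$.

\emph{The diagonal.} For $g\in\LL$ put $g^*(m)=\int_0^1g(u)u^{m-1}du$. Let $\MM$ be the span of the sequences $m^jg^*(m)$ with $j\ge0$ and $g\in\LL$, and put $\Delta\mu(m)=\mu(m+1)-\mu(m)$. We claim that $\MM\subset\Delta\MM$. Integration by parts gives
\begin{equation}\label{eq:parts}
\Delta\bigl(m\,h^*(m)\bigr)=\int_0^1u(1-u)h'(u)\,u^{m-1}du\qquad(h\in\LL).
\end{equation}
Choosing $h$ with $h'=g/(u(1-u))$ shows that $g^*\in\Delta\MM$. For $j\ge1$, write $g'=g_0/u+g_1/(1-u)$ with $g_0,g_1$ of smaller weight, and take a polynomial $P$ with $\Delta P=m^{j-1}$. By \eqref{eq:parts},
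$$\Delta\bigl(P(m)\,m\,g^*(m)\bigr)=m^jg^*(m)+P(m+1)\bigl(g_0^*(m)+(g_1-g_0)^*(m+1)\bigr).$$
Since $\mu(m+1)\equiv\mu(m)$ modulo $\Delta\MM$ for $\mu\in\MM$, the claim follows by induction on the weight of $g$.

Now the $(m+1,m)$ entry of $[K,y]$ is $\Delta\kappa(m)/(m+1)$. By \eqref{eq:mat} it also equals $m(h_0^*(m)+h_1^*(m+1))$ for some $h_0,h_1\in\LL$. Hence $\Delta\kappa\in\Delta\MM$. As $\MM$ contains the constants, $\kappa\in\MM$. The kernel $g(s/t)\in\PP$ is the diagonal matrix with entries $m\,g^*(m)$, and $x$ is the diagonal matrix with entries $1/m$. Therefore $x^aKx\in\PP$ for large $a$.

\emph{Removing the powers of $x$.} Suppose that $M=x^aKx^b\in\PP$. Since $[K,\h]\subset\PP$,
$$Myx^{a+b}-x^{a+b}yM=x^a\,[K,x^byx^a]\,x^b\in x^a\PP x^b .$$
If $a\ge1$, then $Myx^{a+b}\in x\PP$, so $M\in x\PP$ by Lemma \ref{lem:free}(ii). The matrix $x$ is invertible, so $x^{a-1}Kx^b\in\PP$. If $b\ge1$, we obtain $x^aKx^{b-1}\in\PP$ in the same way. Repeating these steps gives $K\in\PP$.
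\end{proof}

\begin{cor}\label{cor:alg}
The space $\PP$ is closed under composition.
\end{cor}
\begin{proof}
For $e=x,y$ we have $[B_iB_j,e]\in\QQ_i\QQ_{j-1}+\QQ_{i-1}\QQ_j$, and $\QQ_i\QQ_j$ is the sum of the $\h B_{i'}B_{j'}$ with $i'\le i$ and $j'\le j$. Hence $B_iB_j\in\PP$, by Key Proposition \ref{key} and induction on $i+j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ as in \eqref{eq:T} be a family of relations. Let $S$ be the closure of $\theta(\h)r\beta$ in $(\ell^2)^d$. It is stable under $\theta(\h)$, and the hypothesis says that
\begin{equation}\label{eq:hyp}
\alpha(lf)=0\qquad(f\in S).
\end{equation}
For a nonzero $f\in\TT^d$, we call the largest $i$ with $f_i\ne0$ the \emph{pivot} of $f$, and the smallest exponent of $t$ in $f$ its \emph{order}. Let $I$ be the set of pivots of nonzero elements of $S$, and write $f_I=(f_i)_{i\in I}$. We shall show that $S$ lies in the graph of a matrix over $\PP$.

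\emph{Step 1: spectral projections.} The bounded operator $\theta(x)$ is triangular with diagonal entries $x$, so its spectrum lies in $\{0,1,\frac12,\frac13,\dots\}$. Let $\Pi_m$ be the Riesz projection at $1/m$. By Runge's theorem it is a norm limit of real polynomials in $\theta(x)$, so it preserves $S$. The operator $\theta(x)$ is triangular both in the coordinate index and in the exponent of $t$. Functional calculus therefore gives the following properties.
\begin{itemize}
\item $\Pi_m$ is upper triangular, and its diagonal entries are the projection onto $\R t^m$.
\item $\Pi_mf$ is divisible by $t^m$. If $f$ is divisible by $t^m$, then $f$ and $\Pi_mf$ have the same coefficient of $t^m$.
\end{itemize}

Let $f\in S$ have order $m$, and let $i\in I$ be the pivot of $\Pi_mf$. As $\Pi_m^2=\Pi_m$, the $i$-th coordinate of $\Pi_mf$ is a nonzero multiple of $t^m$. Hence $f_i[m]\neq0$. Thus \emph{the map $f\mapsto f_I$ preserves the order on $S$}.

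Next, let $f\in S$ have pivot $i$, with $f_i[m_0]\ne0$. The $i$-th coordinate of $\theta(y)\Pi_{m_0}f$ is a nonzero multiple of $\sum_{m>m_0}t^m/m$. Applying $\Pi_m$, we find an integer $n_0$ such that for all $i\in I$ and $m\ge n_0$ there is
$$f^{i,m}\in S\quad\text{of order $m$, with pivot $i$ and $i$-th coordinate $t^m$.}$$

\emph{Step 2: the graph.} Put $\TT_0=t^{n_0}\R[[t]]$. The vectors $f^{i,m}_I$ form a triangular topological basis of $\TT_0^I$ for the $t$-adic topology. So the inverse of $f\mapsto f_I$ on $S\cap\TT_0^d$ extends by continuity to a map $G\colon\TT_0^I\to\TT_0^d$. Its entries $G_{ji}$ are lower triangular matrices. They satisfy $G_{ji}=\delta_{ji}$ for $j\in I$, and $G_{ji}=0$ for $j>i$. The stability of $S$ gives
\begin{equation}\label{eq:ric}
\theta(w)G=G\,(\theta(w)G)_I\qquad(w\in\h).
\end{equation}
For $j\notin I$ and $j<i$, the $(j,i)$ entry of \eqref{eq:ric} reads
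\begin{equation}\label{eq:entry}
[G_{ji},w]=\sum_{j<k\le i}\theta_{jk}(w)G_{ki}-\sum_{\substack{i'\in I\\ j<i'<i}}G_{ji'}\sum_{i'\le k\le i}\theta_{i'k}(w)G_{ki}.
\end{equation}
By induction on $i-j$, Corollary \ref{cor:alg} and Key Proposition \ref{key} show that every $G_{ji}$ lies in $\PP$. So $G$ extends to $\TT^I$. Equation \eqref{eq:ric} remains true there, because restriction is injective on $\PP$. Hence $\Gamma=G\TT^I$ is stable under $\theta(\h)$, and each of its nonzero elements has its pivot in $I$.

We claim that $S\subset\Gamma$. Let $f\in S$, and suppose that $g=f-Gf_I$ is nonzero. Its pivot $j$ is not in $I$. Choose $w'\in\h$ such that $(w'g_j)[n]\ne0$ for some $n\ge n_0$. If $g_j$ is not a polynomial, $w'=1$ will do; otherwise isolate one monomial by a polynomial in $x$, and apply $y$. Put $w=\prod_{m<n_0}(x-1/m)^d\,w'$. By the Cayley--Hamilton theorem, $\theta(w)f\in S\cap\TT_0^d\subset\Gamma$. Hence $\theta(w)g\in\Gamma$. But $\theta(w)g$ has pivot $j$, since $wg_j\ne0$. This contradiction proves the claim.

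\emph{Step 3: the boundary condition.} For $i\in I$ put
$$F_i=(lG)_i\in\PP,\qquad T_i(v)=(\theta(v)r)_i .$$
Since $\theta(v)r\beta\in\Gamma$, we have $T(v)\beta=\sum_iF_iT_i(v)\beta$. That is, $T=\sum_i\Omega_{F_i}\circ T_i$. By \eqref{eq:hyp} and Lemma \ref{lem:lim}, applied to $f^{i,m}$,
$$\eta_{F_i}(m)+\sum_{i'\in I,\ i'<i}\ \sum_{n\ge m}\eta_{F_{i'}}(n)\,f^{i,m}_{i'}[n]=0\qquad(m\ge n_0).$$
By induction on $i$, we get $\eta_{F_i}(m)=0$ for all $m\ge n_0$. Thus all high moments of $(xF_i)(1,s)$ vanish, and $F_i\in\NN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ass}]
As in \cite{F}, we pair the pentagon equation with polylogarithms. By $d(dF)=0$ and (P1), the assignment
$$(t_{12},t_{13},t_{23},t_{24},t_{34})\longmapsto(D_s,\ D_t,\ D_{t-s},\ -D_{1-s},\ -D_{1-t}),$$
with $\sum_{i<j} t_{ij}\mapsto0$, respects the infinitesimal braid relations. We extend it anti-multiplicatively. For two operators $A_x,A_y$ and a word $w=e_1\cdots e_n$, put $A_w=A_{e_n}\cdots A_{e_1}$ and $\langle A_x,A_y\rangle=\sum_wZ_\Phi(w)A_w$. Then \eqref{eq:pent} becomes $M_1M_2=M_3M_4M_5$ on $\PP$, where
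\begin{align*}
M_1&=\langle D_{t-s},\,-D_s\rangle, & M_2&=\langle D_t+D_{t-s},\,D_{1-t}\rangle,\\
M_3&=\langle D_t+D_s,\,D_{1-t}+D_{1-s}\rangle, & M_4&=\langle D_{t-s},\,D_{1-t}\rangle,\\
M_5&=\langle D_{t-s}-D_{1-s},\,-D_s\rangle .
\end{align*}

The closure of our region in $\overline{\mathcal M}_{0,5}$ has five sides. They are $t=0$ (with coordinate $u$), $s=0$, $t=s$, the exceptional curve over $(1,1)$, and $t=1$. The two operators in $M_k$ give the derivative along the $k$-th of these sides. Let $\ev$ be the regularized value at the corner $t-s\ll t\ll1$, where the first and third sides meet. We use two consequences.
\begin{itemize}
\item[(a)] For every $\Phi$, the functional $\ev M_1$ kills the functions which vanish on $t=0$, and $\ev M_3$ kills those which vanish on $t=s$.
\item[(b)] For $\Phi_{\mathrm{KZ}}$, the functionals $\ev M_1$ and $\ev M_3M_4$ are the regularized values at the corners $s\ll t\ll1$ and $1-t\ll1-s\ll1$. On $\PP_N$ the same holds for $\Phi$, since only coefficients of degree at most $N$ act there.
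\end{itemize}

Write $T=\sum\Omega_{F_i}\circ T_i$ with $F_i\in\NN$, and choose $N$ such that all $F_i\in\PP_{N-1}$. Fix $v$, and put $H=\sum_ixF_iT_i(v)y$. We evaluate both sides of the pentagon on $H$.

By Lemma \ref{lem:free}(i), $H=\sum_jxp_jB_jy$ with $p_j\in\h$ and $B_j\in\PP_{N-1}$. If $B_j\beta=r_j\beta$, then $T(v)=\sum_jp_jr_j$. By \eqref{eq:strip}, the operators $A_x,A_y$ of $M_2$ remove a letter on the left. So for a word $p$, the function $M_2(pB_jy)$ is $\sum_qZ_\Phi(pq)A_q(B_jy)$ plus a combination of functions $p'B_jy$ with $p'$ a word. The latter vanish on $t=0$, so (a) applies to them. By (b), $\ev M_1A_q(B_jy)$ is the coefficient of the word $q$ in $r_jy$, because $(B_jy)(t,0)=\Li_{r_jy}(t)$. Hence
$$\ev M_1M_2H=\sum_jZ_\Phi(xp_jr_jy)=Z_\Phi(xT(v)y).$$

The operators $A_x,A_y$ of $M_5$ remove a letter on the right. So $M_5H$ is a combination of elements of $x\PP$ and of the functions $A_q(xF_i)\in\PP_N$. An element of $x\PP$ is fixed by $M_4$, by \eqref{eq:strip}, and it vanishes on $t=s$. By (a) it is killed by $\ev M_3M_4$. By (b), the same functional kills $A_q(xF_i)$, because $xF_i$ vanishes on $t=1$. Hence $\ev M_3M_4M_5H=0$.
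\end{proof}

\begin{cor}\label{cor:mot}
Let $T$ be a family of relations with rational coefficients, and let $N$ be as in Theorem \ref{thm:ass}. For every word $v$, the motivic MZV of $xT(v)y$ lies in the ideal generated by the polynomial relations among real MZV's of weight at most $N$.
\end{cor}
\begin{proof}
Motivic MZV's form a graded polynomial algebra \cite{B2}, and each real point of this algebra gives an associator. Write the given element as a polynomial in the generators of weight greater than $N$, with coefficients in the subalgebra generated in weights at most $N$. Replace these coefficients by their periods. By Theorem \ref{thm:ass}, the resulting real polynomial vanishes identically. Hence every coefficient has period zero.
\end{proof}

\section{For MZSV's}
Define $\overline Z$ as $Z$, with MZSV's in place of MZV's. Let $\gamma$ be the automorphism of $\h$ with $\gamma(x)=x$ and $\gamma(y)=z$. Then $\overline Z(xvy)=Z(x\gamma(v)y)$.

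\begin{cor}
A differential operator $T$ satisfies $\overline Z(xT(v)y)=0$ for all $v$ if and only if $T=\sum_i(\gamma^{-1}\Omega_{F_i}\gamma)\circ T_i$ with $F_i\in\NN$ and differential operators $T_i$.
\end{cor}
\begin{proof}
Conjugation by $\gamma$ preserves the form \eqref{eq:T}. The condition on $T$ says that $\gamma T\gamma^{-1}$ is a family of relations, so Theorem \ref{thm:main} applies.
\end{proof}

\section{Remarks}
\subsection{Special kernels}
A kernel which depends only on $t$ acts by multiplication of functions, and so gives a shuffle product. A kernel which depends only on $s/t$ acts by multiplication of Taylor coefficients, which is the mechanism of the harmonic product. Theorem \ref{thm:main} says that general polylogarithmic kernels supply everything else.

\subsection{Dimensions}
By \eqref{eq:prod} and \eqref{eq:est}, $\NN$ is a right $\h$-submodule of $\PP$. Since $\Omega_{Fw}(v)=\Omega_F(wv)$, it suffices in Theorem \ref{thm:main} to take the $F_i$ from a set of generators of this module.

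\begin{prop}
The right $\h$-module $\NN$ is free, with $2\cdot3^{k-1}-1$ generators of weight $k$ for each $k\ge1$.
\end{prop}
\begin{proof}
By (P2), the associated graded space of $\PP$ has Hilbert series
$$\frac{1-X}{(1-2X)(1-3X)}.$$
By \eqref{eq:est}, the map $F\mapsto(xF)(1,s)$ sends $\PP_k$ to the space of elements of $\LL$ of weight at most $k+1$ which vanish at $s=1$. The images of the operators $\log^j(1-t)\cdot w$, where $w$ is a word and $j+\deg w\le k$, form a basis of that space. Hence the associated graded space of $\NN$ has Hilbert series
$$\frac{1}{1-2X}\Bigl(\frac{1-X}{1-3X}-\frac1{1-X}\Bigr).$$
Freeness follows from \eqref{eq:strip}, as in Lemma \ref{lem:free}(i).
\end{proof}

Thus the numbers of generators are $1,5,17,53,161,\dots$. The generator of weight one gives Hoffman's relation.

\subsection{CSF and the derivation relation}
We say that a differential operator has \emph{order one} if it has the form $T(v)=\delta(v)+pv+vq$, with a derivation $\delta$ and $p,q\in\h$. Extend $c\mapsto a_c,b_c$ linearly, and write $a=a_c$, $b=b_c$. Define a derivation $\delta_c$ by
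$$\delta_c(x)=xayx+xyay,\qquad\delta_c(y)=-xbxy-yxby .$$
Recall that $\partial_n$ is the derivation with $\partial_n(x)=xz^{n-1}y=-\partial_n(y)$.

\begin{thm}\label{thm:one}
For every $c\in\h$ and $w\in x\h y$,
\begin{equation}\label{eq:one}
Z\bigl(\delta_c(w)+w\,xay-xby\,w\bigr)=Z(xay-xby)\,Z(w).
\end{equation}
With $w=xvy$, every family of relations of order one is the sum of a family \eqref{eq:one} and a multiple of Hoffman's relation $Z(\partial_1w)=0$.
\end{thm}

If $c$ is a word containing both letters, the right side of \eqref{eq:one} is zero, and the left side at $w=1$ is the expression in Theorem \ref{thm:HO}. For $c=z^n/n$, formula \eqref{eq:one} is the derivation relation for $\partial_{n+1}$. This accounts for the resemblance observed in \cite{TW}. As another example, $c=xy$ and $w=x^2y$ give
$$2\zeta(3,3)+\zeta(2,2,2)=\zeta(2,1,3).$$

A common generalization of CSF and the derivation relation was given in \cite{HMM}. Formula \eqref{eq:one} appears to be of the same kind as the sandwiched cyclic sum formula of \cite{S} and the coaction formula of \cite{ANR}. We claim no priority for it. The new assertion in Theorem \ref{thm:one} is that the list is complete.

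\begin{proof}
We regard elements of $\h$ as kernels. Put $C=xb+ya=bx+ay$. The form
\begin{equation}\label{eq:form}
C\,\frac{dt-ds}{t-s}-(bx)\frac{dt}{t}+(ya)\frac{ds}{1-s}
\end{equation}
is closed, because $(\partial_t+\partial_s)C=(t-s)\bigl(-b/ts+a/(1-t)(1-s)\bigr)$. Let $F_c$ be a primitive. It lies in $\PP$, since $(t\partial_t+s\partial_s)F_c=ay+\frac{s}{1-s}\,ya$ is a power series in $t$ without constant term. Lemma \ref{lem:comm} gives $[F_c,w]=\delta_c(w)$. Restricting \eqref{eq:form} to the sides $s=0$ and $t=1$, we may normalize $F_c$ so that
$$F_c(t,0)=\Li_{xay}(t),\qquad F_c(1,s)=(xby)(1,s)+\lambda_c,\qquad\lambda_c=Z(xay-xby).$$

The operator $(F_c-xby-\lambda_c)x$ equals $xE_c$, where $E_c=F_c+ayx+yay-byx-\lambda_c$. The function $(xE_c)(1,s)$ has derivative zero, and it tends to zero at $s=1$. Hence $E_c\in\NN$. Moreover $F_c\beta=(F_cy)(t,0)=\Li_{\delta_c(y)+yxay}$, so that
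$$F_c\Li_w=\Li_{\delta_c(w)+w\,xay}\qquad(w\in\h y).$$
Thus $\Omega_{E_c}$ is the family \eqref{eq:one}. In the same way, $F_\emptyset=\log\frac{t-s}{t(1-s)}$ vanishes on both sides and satisfies $[F_\emptyset,w]=\partial_1(w)$. The element $E_\emptyset=F_\emptyset+y$ of $\NN$ gives Hoffman's relation.

Conversely, let $T$ be a family of order one. It has the form \eqref{eq:T} with
$$l=(1,\ p),\qquad\theta(v)=\begin{pmatrix}v&\delta(v)\\0&v\end{pmatrix},\qquad r=\begin{pmatrix}q\\1\end{pmatrix}.$$
In the proof of Theorem \ref{thm:main} we have $2\in I$. If also $1\in I$, then $F_1=1$, which is not in $\NN$. So $I=\{2\}$ and $T=\Omega_F$ with $F=G_{12}+p\in\NN$. By \eqref{eq:entry}, $[F,\h]\subset\h$.

By \eqref{eq:strip}, the $D_\bullet$ preserve $\h$. Removing the first and last letters in Lemma \ref{lem:comm} therefore shows that all five $D_\bullet F$ lie in $\h$. Write
$$D_{t-s}F=\varepsilon+xb+ya=\varepsilon+b'x+a'y\qquad(\varepsilon\in\R,\ a,b,a',b'\in\h).$$
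In the equation $d(dF)=0$, we may compare the rational coefficients of each word, by (P1). Their residues along $t=s$ give $(b-b')/t+(a-a')/(1-t)=0$. Hence $b=b'$ and $a=a'$. So $xb+ya$ is invariant under cyclic rotation, which means that $(a,b)=(a_c,b_c)$ for some $c$.

Put $F'=F-E_c-\varepsilon E_\emptyset\in\NN$. All $D_\bullet F'$ lie in $\h$, and $D_{t-s}F'=0$. The function $F''=F'-xD_tF'-yD_{1-t}F'$ is independent of $t$. By (P1), so are $D_sF''$ and $D_{1-s}F''$. These lie in $\h$, so they are constants. Since $\log s\notin\PP$, we obtain $F'=h+\mu\log(1-s)$ with $h\in\h$ and $\mu\in\R$. The condition $F'\in\NN$ reads
$$(xh)(1,s)=\mu\log s\,\log(1-s).$$
The left side is analytic at $s=1$, so $\mu=0$. Then $h=0$, by the linear independence of iterated integrals. Therefore $F=E_c+\varepsilon E_\emptyset$.
\end{proof}

\begin{thebibliography}{HMM}
\bibitem[ANR]{ANR} A. Alekseev, F. Naef and M. Ren, \emph{Poisson brackets and coaction maps of regularized holonomies of the KZ equation}, arXiv:2409.08894.
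\bibitem[B1]{B1} F. Brown, \emph{Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 371--489.
\bibitem[B2]{B2} F. Brown, \emph{Mixed Tate motives over $\mathbb Z$}, Ann. of Math. \textbf{175} (2012), 949--976.
\bibitem[D]{D} V. G. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.
\bibitem[F]{F} H. Furusho, \emph{Double shuffle relation for associators}, Ann. of Math. \textbf{174} (2011), 341--360.
\bibitem[H]{H} M. E. Hoffman, \emph{The algebra of multiple harmonic series}, J. Algebra \textbf{194} (1997), 477--495.
\bibitem[HMM]{HMM} M. Hirose, H. Murahara and T. Murakami, \emph{A cyclic analogue of multiple zeta values}, arXiv:1806.10888.
\bibitem[HMO]{HMO} M. Hirose, H. Murahara and T. Onozuka, \emph{$\mathbb Q$-linear relations of specific families of multiple zeta values and the linear part of Kawashima's relation}, arXiv:1903.04140.
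\bibitem[HO]{HO} M. E. Hoffman and Y. Ohno, \emph{Relations of multiple zeta values and their algebraic expression}, J. Algebra \textbf{262} (2003), 332--347.
\bibitem[HS]{HS} M. Hirose and N. Sato, \emph{Iterated integrals on $\mathbb P^1\setminus\{0,1,\infty,z\}$ and a class of relations among multiple zeta values}, Adv. Math. \textbf{348} (2019), 163--182.
\bibitem[IKZ]{IKZ} K. Ihara, M. Kaneko and D. Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.
\bibitem[K]{K} G. Kawashima, \emph{A class of relations among multiple zeta values}, J. Number Theory \textbf{129} (2009), 755--788.
\bibitem[O]{O} OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint, 2026, github.com/openai/math.
\bibitem[S]{S} \emph{The sandwiched cyclic sum formula and iterated integrals on loops}, arXiv:2612.37419.
\bibitem[TW]{TW} T. Tanaka and N. Wakabayashi, \emph{An algebraic proof of cyclic sum formula for multiple zeta values}, arXiv:0902.2723.
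\bibitem[W]{W} T. Willwacher, \emph{The Deligne--Drinfeld conjecture after OpenAI}, arXiv:2610.15592.
\end{thebibliography}

\end{document}
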